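\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{\sc Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathrm{R}}
\newcommand{\cR}{\mathrm{cR}}
\newcommand{\Hilb}{\mathrm{HF}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\ue}{{\underline{e}}}
\newcommand{\ud}{{\underline{d}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\con}{\mathbin{\lrcorner}}
\newcommand{\ootimes}{\otimes\cdots\otimes}
\DeclareMathOperator{\Ann}{Ann}

\title[Gradient ranks and symmetry of minimal decompositions]
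{Gradient ranks of every order and the symmetry of minimal tensor decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gesmundo, Oneto and Ventura proved that the simultaneous rank of the $k$-th partial derivatives of a monomial equals its Waring rank when $k$ is at most the least exponent. We compute this rank and its cactus version for every $k$, both for monomials and for elementary symmetric polynomials, and we show that the values do not change if the summands are allowed to be partially symmetric or not symmetric at all. We also determine these simultaneous ranks for every form whose Waring rank is given by the colon ideal bound or by the Ranestad--Schreyer bound. All such forms satisfy Comon's conjecture. Apart from quadrics and $x_0x_1^{d-1}$, they satisfy it in the strongest sense: every minimal tensor decomposition is a Waring decomposition. In particular, Glynn's formula is, up to scaling, the only shortest decomposition of the permanent tensor of order at least three.
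\end{abstract}

\maketitle

\section{Introduction}

A form $f$ of degree $d$ can be written as a sum of powers of linear forms. Viewed as a symmetric tensor, it can also be written as a sum of tensors $v_1\ootimes v_d$. The least numbers of summands are the \emph{Waring rank} and the \emph{tensor rank} of $f$. Comon's conjecture predicted that they agree. It holds under various hypotheses \cite{BB13,Fri16,ZHQ16}, but not in general \cite{Lov26}.

Many of the known exact values of Waring rank come from two lower bounds in apolarity theory. One is due to Ranestad and Schreyer \cite{RS11}. The other uses colon ideals; it was introduced for monomials by Carlini, Catalisano and Geramita \cite{CCG12} and developed in \cite{CCCGW18}. Gesmundo, Oneto and Ventura \cite{GOV19} adapted both to simultaneous decompositions of partial derivatives, and obtained partially symmetric cases of Comon's conjecture.

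Here we prove a graded version of both bounds, valid for derivatives of any order and for decompositions with no symmetry. Its case of equality is rigid enough to force minimal decompositions to be symmetric.

\subsection{Setting up the problem}

The field $\Bbbk$ is algebraically closed of characteristic zero. The space $V$ has basis $x_0,\dots,x_n$, with dual basis $y_0,\dots,y_n$. We embed $S^jV$ in $V^{\otimes j}$ by $\ell^j\mapsto\ell^{\otimes j}$. For a composition $\ue=(e_1,\dots,e_m)$ of $e$, the Segre--Veronese variety of type $\ue$ consists of the points $[v_1^{e_1}\ootimes v_m^{e_m}]$ of $\PP(V^{\otimes e})$.

\begin{definition}
Let $0\neq f\in S^dV$, let $0\le k<d$, and let $\ue$ be a composition of $e=d-k$. Write $\nabla^kf$ for the set of $k$-th partial derivatives of $f$. We denote by $\R_\ue(\nabla^kf)$ the least number of points on the Segre--Veronese variety of type $\ue$ whose span contains $\nabla^kf$. Allowing $0$-dimensional subschemes, counted by their degree, defines $\cR_\ue(\nabla^kf)$.
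\end{definition}

For $\ue=(e)$ these are the \emph{$k$-th gradient rank} and the \emph{$k$-th gradient cactus rank} of \cite{GOV19}. For $k=0$ they are the partially symmetric ranks of $f$, ranging from the Waring rank $\R_d(f)$ to the tensor rank $\R_{(1^d)}(f)$. Inclusions among the varieties give
\begin{equation}\label{eq:chain}
\R_{(e)}(\nabla^kf)\ \ge\ \R_\ue(\nabla^kf)\ \ge\ \R_{(1^e)}(\nabla^kf).
\end{equation}
The same holds for $\cR$, and $\R_\ue\ge\cR_\ue$.

\begin{question}
What are the numbers in \eqref{eq:chain}, and are they equal? When they are, must a minimal tensor decomposition be symmetric?
\end{question}

\subsection{Earlier results and new ones}

Put
\[
N(a_1,\dots,a_n;e)=\#\{\beta\in\mathbb Z^n:\ 0\le\beta_i\le a_i,\ \ \beta_1+\dots+\beta_n\le e\}.
\]
A \emph{$W$-state} is a form $\ell_0\ell_1^{d-1}$ with $\ell_0,\ell_1\in V$ linearly independent.

\begin{itemize}
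\item \underline{Monomials.} Let $f=x_0^{\alpha_0}\cdots x_n^{\alpha_n}$ with $1\le\alpha_0\le\dots\le\alpha_n$. By \cite[Theorem 3.8]{GOV19}, if $k\le\alpha_0$ and the last entry of $\ud$ is $d-k$, then $\R_d(f)$, $\R_\ud(f)$ and the $k$-th gradient rank coincide; see also \cite[Proposition 3.8]{CV17}. The paper \cite{GOV19} also gives the gradient rank for $k\ge d-\alpha_0$ and the gradient cactus rank for $k=1$. Han, Ju, Kim, Kim and Sim \cite{HJKKS26} recently found $\cR_{(1^d)}(f)$, and the tensor rank $2^n$ of the permanent tensor $x_0\cdots x_n$. In Theorem \ref{thm:mon} we prove, for all $k$ and all $\ue$,
\begin{align*}
\R_\ue(\nabla^kf)&=N(\alpha_1,\dots,\alpha_n;d-k),\\
\cR_\ue(\nabla^kf)&=N(\alpha_0,\dots,\alpha_{n-1};d-k).
\end{align*}
Unless $f$ is a $W$-state, all minimal tensor decompositions of $f$ and of its gradients are symmetric. For the permanent this gives a complete classification (Corollary \ref{cor:glynn}).

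\item \underline{Computable forms.} These are the forms for which one of the two bounds above, or a common generalization of them, is sharp (Definition \ref{def:comp}). They include all binary forms, for which Comon's conjecture was proved in \cite{ZHQ16} and the gradient ranks were found in \cite{GOV19}. It is observed in \cite{GOV19} that the method used there for monomials does not extend to the $1$-computable forms of \cite{CCCGW18}. In Theorem \ref{thm:comp} we prove that, for every computable form $f$,
\[
\R_\ue(\nabla^kf)=\Hilb_\Y(d-k)\qquad\text{for all $k$ and all $\ue$},
\]
where $\Hilb_\Y$ is the Hilbert function of any minimal Waring decomposition of $f$. Moreover, if $d\ge3$ and $f$ is not a $W$-state, then \emph{every minimal tensor decomposition of $f$ is symmetric} (Theorem \ref{thm:sym}).

\item \underline{Elementary symmetric polynomials.} In odd degree, the Waring rank is due to Lee \cite{Lee16} and the first gradient rank to \cite{GOV19}. The Waring, tensor and cactus ranks in every degree are determined in \cite{HJKKS26}. Theorem \ref{thm:elem} gives $\R_\ue(\nabla^kf)$ and $\cR_\ue(\nabla^kf)$ for all $k$ and $\ue$, and shows that minimal tensor decompositions are symmetric when $d\ge3$.
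\end{itemize}

We do not determine the corresponding border ranks. Proposition \ref{prop:border} shows that they can be smaller than both values above, even for square-free monomials.

\subsection{Plan of the paper}
Section \ref{sec:tools} contains two inequalities for Hilbert functions and a lemma on tensors of order two. Section \ref{sec:comp} applies them to the three families.

\section{Apolarity and Hilbert functions without symmetry}\label{sec:tools}

\subsection{Derivatives and contractions}

The ring $T=S^\bullet V^*$ acts on $S^\bullet V$ by differentiation, written $\circ$, and $\Ann(f)$ is the annihilator of $f\in S^dV$. Let
\[
D_j=D_j(f)=T_{d-j}\circ f=\langle\nabla^{d-j}f\rangle\subseteq S^jV,
\]
with $D_j=0$ for $j>d$. The form $f$ is \emph{concise} if $D_1=V$.

For $\tau\in(V^*)^{\otimes\delta}$, let $\bar\tau\in T_\delta$ be its image under multiplication. For $w\in V^{\otimes j}$ with $j\ge\delta$, let $\tau\con w$ be the contraction of $\tau$ with the last $\delta$ factors of $w$. Checking on powers shows that
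\begin{equation}\label{eq:contract}
\tau\con u=\tfrac{(j-\delta)!}{j!}\ \bar\tau\circ u\qquad\text{for }u\in S^jV .
\end{equation}

Let $B\subseteq T_\delta$ be a nonzero subspace, with $\delta\ge1$. Write $Z(B)\subseteq\PP V$ for its set of common zeros, and put $\widetilde B=\{\tau:\bar\tau\in B\}$.

\begin{lemma}\label{lem:base}
A nonzero tensor $v_1\ootimes v_\delta$ is annihilated by $\widetilde B$ if and only if $[v_1]=\dots=[v_\delta]$ and this point lies in $Z(B)$.
\end{lemma}

\begin{proof}
The space $\widetilde B$ contains the kernel of $\tau\mapsto\bar\tau$, which is the annihilator of $S^\delta V$. So a tensor annihilated by $\widetilde B$ is symmetric. If it has rank one it is a power $\ell^{\otimes\delta}$, and $\tau(\ell^{\otimes\delta})=\bar\tau(\ell)$.
\end{proof}

\begin{definition}\label{def:kappa}
Let $\fa_B\subseteq T$ be the ideal generated by the forms of degree at most $\delta$ that vanish on $Z(B)$. In particular, $\fa_B=T$ if and only if $Z(B)=\emptyset$. For $t\in B$, set
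\[
K_j(t)=\{u\in(\fa_B\circ f)_j:\ t\circ u=0\}\subseteq D_j,
\qquad
\kappa_j=\min_{t\in B}\dim K_j(t).
\]
\end{definition}

The minimum is attained for general $t$, and $\kappa_j=0$ unless $0\le j\le d$. By duality, $\dim K_j(t)$ is the dimension of $T/\big((\Ann(f):\fa_B)+(t)\big)$ in degree $j$.

\subsection{Growth of Hilbert functions}

Let $\X\subseteq(\PP V)^{\times e}$ be a nonempty $0$-dimensional scheme. For $0\le j\le e$, let $W_j\subseteq V^{\otimes j}$ be the annihilator of the multilinear forms in the first $j$ factors that vanish on $\X$. If $\X$ is reduced, $W_j$ is spanned by the tensors $v_1\ootimes v_j$ with $([v_1],\dots,[v_e])\in\X$. Put
\[
h_\X(j)=\dim W_j,\qquad h_\X(j)=0\ \text{ for } j<0 .
\]
The dual $W_j^*$ is a space of sections of a line bundle on $\X$, so $h_\X(j)\le\deg\X$. If $\Y\subseteq\PP V$ is embedded diagonally, then $h_\Y$ is its usual Hilbert function $\Hilb_\Y$.

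We say that $\X$ \emph{spans} $\nabla^kf$, where $e=d-k$, if $D_e\subseteq W_e$. Contraction with a linear form maps $W_j$ into $W_{j-1}$, so in that case $D_j\subseteq W_j$ for all $j\le e$.

The next proposition is our main tool. When $Z(B)=\emptyset$, its proof is the nonzerodivisor argument of \cite[Section 2.4 and Lemma 4.2]{HJKKS26}, a graded form of \cite{RS11}. When $Z(B)\ne\emptyset$, the symmetric argument of \cite{CCG12,CCCGW18} discards the points lying on $Z(B)$. Without symmetry, the points to be discarded would change with $j$. We count linear relations instead, in the spirit of the substitution method.

\begin{proposition}\label{prop:growth}
Assume that $\X$ is reduced or that $Z(B)=\emptyset$. If $D_j\subseteq W_j$, then
\[
h_\X(j)-h_\X(j-\delta)\ \ge\ \kappa_j .
\]
\end{proposition}

\begin{proof}
For $j<\delta$ this follows from $K_j(t)\subseteq W_j$, so let $j\ge\delta$. We evaluate elements of $(V^*)^{\otimes\delta}$ on the factors in positions $j-\delta+1,\dots,j$.

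Suppose that $Z(B)=\emptyset$. By Lemma \ref{lem:base}, a general $\tau\in\widetilde B$ vanishes at no point of $\X$. Multiplication by $\tau$ is then an injection $W_{j-\delta}^*\to W_j^*$. Its transpose is the contraction $W_j\to W_{j-\delta}$ by $\tau$, which is therefore surjective. The kernel contains $K_j(\bar\tau)$ by \eqref{eq:contract}, and the inequality follows.

Suppose now that $\X$ is reduced. Choose a basis $p_1,\dots,p_r$ of $W_j$ among the rank-one tensors given by the points of $\X$. Write $p_i=p_i'\otimes p_i''$ with $p_i''\in V^{\otimes\delta}$. Fix $\rho\in(V^*)^{\otimes\delta}$ vanishing at no point of $\X$. Then $W_{j-\delta}=\rho\con W_j=\langle p_1',\dots,p_r'\rangle$. Hence the space of relations
\[
\mathcal R=\Big\{c\in\Bbbk^r:\ \sum_i c_ip_i'=0\Big\}
\]
has dimension $h_\X(j)-h_\X(j-\delta)$.

Let $I_0$ be the set of indices $i$ for which $\widetilde B$ annihilates $p_i''$, and let $I_1$ be its complement. Choose $\tau\in\widetilde B$ with $\tau(p_i'')\ne0$ for all $i\in I_1$. Set
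\[
K=K_j(\bar\tau),\qquad K^0=K\cap\langle p_i:i\in I_0\rangle ,
\]
and let $\pi:\mathcal R\to\Bbbk^{I_0}$ be the coordinate projection. It suffices to show that $\dim\ker\pi\ge\dim K-\dim K^0$ and that $\operatorname{rank}\pi\ge\dim K^0$.

\emph{The kernel.} If $u=\sum_i c_ip_i\in K$, then $\tau\con u=0$. So the vector $(c_i\tau(p_i''))_i$ is a relation, and it lies in $\ker\pi$. It is zero exactly when $u\in K^0$. This gives the first inequality.

\emph{The image.} We claim that
\begin{equation}\label{eq:claim}
T_\delta\circ(\fa_B\circ f)_j\ \subseteq\ (\fa_B)_\delta\circ D_j\ \subseteq\ \langle p_i':i\in I_1\rangle .
\end{equation}
The space $(\fa_B\circ f)_j$ is spanned by elements $\phi\circ g$, where $\phi\in\fa_B$ has degree $a\le\delta$ and $g\in D_{j+a}$. Factor a monomial $s\in T_\delta$ as $s's''$ with $\deg s''=a$. Then $s\circ(\phi\circ g)=(s'\phi)\circ(s''\circ g)$, which proves the first inclusion. If $\bar\psi\in(\fa_B)_\delta$, then $\psi(p_i'')=0$ for $i\in I_0$ by Lemma \ref{lem:base}. Together with $D_j\subseteq W_j$ and \eqref{eq:contract}, this proves the second.

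Now let $u=\sum_{i\in I_0}c_ip_i\in K^0$. By \eqref{eq:contract} and \eqref{eq:claim}, the tensor $\rho\con u=\sum_{i\in I_0}c_i\rho(p_i'')p_i'$ is a combination of the $p_i'$ with $i\in I_1$. Thus $(c_i\rho(p_i''))_{i\in I_0}$ lies in the image of $\pi$. This vector determines $u$, so $\operatorname{rank}\pi\ge\dim K^0$.
\end{proof}

\begin{corollary}\label{cor:bound}
For every $f\in S^dV$, every $B$ and every $\ue$,
\begin{equation}\label{eq:bound}
\R_\ue(\nabla^kf)\ \ge\ \sum_{i\ge0}\kappa_{d-k-i\delta},
\qquad\qquad
\delta\cdot\R_{(1^d)}(f)\ \ge\ \sum_{j}\kappa_j .
\end{equation}
If $Z(B)=\emptyset$, both inequalities hold with $\cR$ in place of $\R$.
\end{corollary}

\begin{proof}
By \eqref{eq:chain} we may take $\ue=(1^e)$. Summing Proposition \ref{prop:growth} over $j=e,e-\delta,\dots$ gives the first inequality. If $\X$ spans $f$, then
\begin{equation}\label{eq:telescope}
\delta\deg\X\ \ge\sum_{j=d-\delta+1}^{d}h_\X(j)\ =\ \sum_{j=0}^d\big(h_\X(j)-h_\X(j-\delta)\big)\ \ge\ \sum_j\kappa_j ,
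\end{equation}
which gives the second.
\end{proof}

\subsection{Schemes and square-free forms}

If every monomial of $f$ is square-free, the inequality for $B=\langle y_0\rangle$ also holds for non-reduced schemes. We replace $y_0$ by the classical Clifford matrix factorization of a quadric; see \cite{BEH87}.

\begin{proposition}\label{prop:clifford}
Suppose that $y_i^2\circ f=0$ for all $i$. For any $0$-dimensional scheme $\X$ with $D_j\subseteq W_j$,
\[
h_\X(j)-h_\X(j-1)\ \ge\ \dim(y_0\circ D_{j+1}).
\]
\end{proposition}

\begin{proof}
The case $j=0$ is clear. Let $C$ be the Clifford algebra on anticommuting generators $\gamma_0,\dots,\gamma_n$ with $\gamma_i^2=1$, acting on itself from the left. For $\lambda\in\Bbbk^{n+1}$, the matrix of linear forms $\Gamma=\sum_i\lambda_iy_i\gamma_i$ satisfies $\Gamma^2=q\cdot\mathrm{id}_C$, where $q=\sum_i\lambda_i^2y_i^2$.

For general $\lambda$, the quadric $q$, evaluated on the $j$-th factor, vanishes at no point of $\X$. Then $\Gamma$ is invertible over $\X$, so multiplication by its transpose is an injection $W_{j-1}^*\otimes C^*\to W_j^*\otimes C^*$. Dually, the contraction $W_j\otimes C\to W_{j-1}\otimes C$ by $\Gamma$ is surjective. Its kernel has dimension $(h_\X(j)-h_\X(j-1))\dim C$.

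Since $q\circ f=0$, this kernel contains $\Gamma\circ(D_{j+1}\otimes C)$. For $\lambda=(1,0,\dots,0)$ that space has dimension $\dim(y_0\circ D_{j+1})\dim C$. For general $\lambda$ its dimension is at least as large.
\end{proof}

\subsection{Two factors}

A set $\X$ lies on the diagonal if and only if $W_2\subseteq S^2V$ for every ordering of the factors. We will test this with the following lemma.

\begin{lemma}\label{lem:two}
Let $f$ be concise of degree $d\ge3$. Let $W\subseteq V\otimes V$ be spanned by rank-one tensors, with $D_2\subseteq W\not\subseteq S^2V$ and $\dim W\le\dim D_2+1$.
\begin{enumerate}[\rm(i)]
\item There is a $2$-dimensional subspace $\Pi\subseteq V$ such that every rank-one tensor in $W$ lies in $\Pi\otimes\Pi$ or is a square $\ell^2\in D_2$.
\item If $y\circ D_2=\ker y$ for some nonzero $y\in V^*$, then $f$ is a $W$-state.
\end{enumerate}
\end{lemma}

\begin{proof}
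(i) The hypotheses give $W\cap S^2V=D_2$, and the image of $W$ in $\Lambda^2V$ is $1$-dimensional. So the products $u\wedge v$, for the non-symmetric $u\otimes v\in W$, are nonzero and proportional. They all define the same subspace $\Pi=\langle u,v\rangle$.

(ii) If $\ell^2\in D_2$, then $y(\ell)\ell\in\ker y$, so $y(\ell)=0$. By (i),
\[
0\ne\ker y=y\circ D_2\subseteq y\con W\subseteq y\con(\Pi\otimes\Pi)\subseteq\Pi .
\]
In particular $y$ does not vanish on $\Pi$. Hence $\ker y\subsetneq\Pi$ and $\dim V=2$. Finally, $y^2\circ D_2=0$ gives $y^2\circ f=0$. Therefore $f=\ell_0\ell_1^{d-1}$ with $\ker y=\langle\ell_1\rangle$, and $\ell_0,\ell_1$ are independent because $f$ is concise.
\end{proof}

\section{Ranks and minimal decompositions}\label{sec:comp}

\subsection{Computable forms}

\begin{definition}\label{def:comp}
A nonzero form $f\in S^dV$ is \emph{computable} if $\delta\cdot\R_d(f)=\sum_j\kappa_j$ for some $\delta\ge1$ and some nonzero subspace $B\subseteq T_\delta$.
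\end{definition}

By \eqref{eq:bound}, only the inequality $\delta\cdot\R_d(f)\le\sum_j\kappa_j$ needs to be checked.

\begin{example}
In \cite[Definition 3.5]{CCCGW18}, $f$ is called \emph{$\delta$-computable} if there is an ideal $I$ generated in degree $\delta$ such that $\delta\cdot\R_d(f)=\dim T/((\Ann(f):I)+(t))$ for general $t\in I_\delta$. Such a form is computable: take $B=I_\delta$ and note that $I\subseteq\fa_B$. By \cite[Section 4]{CCCGW18}, this covers
\begin{itemize}
\item all binary forms, all monomials, and the Vandermonde determinants;
\item the forms $x_0^a(x_1^b+\dots+x_n^b)$ and $x_0^a(x_0^b+\dots+x_n^b)$ with $n\ge2$ and $a+1\ge b\ge2$;
\item the forms for which $\Ann(f)=(q^a,g_1,\dots,g_n)$ is a complete intersection with $a\ge2$ and $\deg q^a\le\deg g_i$ for all $i$.
\end{itemize}
The bound of \cite{RS11} states that $\delta\cdot\R_d(f)\ge\dim T/\Ann(f)$ if $\Ann(f)$ is generated in degrees at most $\delta$. Forms attaining it are computable, with $B=\Ann(f)_\delta$. By \cite{TW15}, they include the equations of the reflection arrangements of irreducible finite real reflection groups.
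\end{example}

\begin{theorem}\label{thm:comp}
Let $f\in S^dV$ be computable, and let $\Y\subseteq\PP V$ be the set of points of a minimal Waring decomposition. For every $0\le k<d$ and every composition $\ue$ of $d-k$,
\[
\R_\ue(\nabla^kf)=\Hilb_\Y(d-k)=\sum_{i\ge0}\kappa_{d-k-i\delta}.
\]
In particular, the tensor rank of $f$ equals its Waring rank.
\end{theorem}

\begin{proof}
Let $\X\subseteq(\PP V)^{\times d}$ be any set of at most $\R_d(f)$ points that spans $f$. Every inequality in \eqref{eq:telescope} is then an equality. Hence Proposition \ref{prop:growth} is sharp for each $j$, that is,
\begin{equation}\label{eq:rigid}
h_\X(j)=\sum_{i\ge0}\kappa_{j-i\delta}\qquad(0\le j\le d).
\end{equation}
This applies to $\Y$. The powers $\ell^{d-k}$ with $[\ell]\in\Y$ span a space of dimension $\Hilb_\Y(d-k)$ containing $\nabla^kf$. Choosing a basis among them gives $\R_{(d-k)}(\nabla^kf)\le\Hilb_\Y(d-k)$. Now use \eqref{eq:chain} and \eqref{eq:bound}.
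\end{proof}

\begin{theorem}\label{thm:sym}
Let $f$ be a computable form of degree $d\ge3$ that is not a $W$-state. Then every summand of every minimal tensor decomposition of $f$ is symmetric.
\end{theorem}

\begin{proof}
Let $f=\sum_{i=1}^r v_{i,1}\ootimes v_{i,d}$ with $r=\R_d(f)$, and let $\X$ be the corresponding set. It satisfies \eqref{eq:rigid} for every ordering of the factors.

\emph{We may assume that $f$ is concise.} We have $f\in S^dD_1$. Projecting onto $D_1$ gives a minimal Waring decomposition whose Hilbert function in degree one is $\dim D_1$. By \eqref{eq:rigid}, also $h_\X(1)=\dim D_1$, so all $v_{i,a}$ lie in $D_1$. The restriction $B'$ of $B$ to $D_1$ is nonzero, since otherwise $\fa_B\circ f=0$. The restriction of $\fa_B$ is contained in $\fa_{B'}$, so passing to $B'$ does not decrease any $\kappa_j$. Thus $f$ is computable as an element of $S^dD_1$.

\emph{No summand is a power $\ell^{\otimes d}$ with $[\ell]\in Z(B)$.} Otherwise $\fa_B\circ(f-\ell^d)=\fa_B\circ f$. The form $f-\ell^d$ would have the same numbers $\kappa_j$ as $f$ and smaller tensor rank, contradicting \eqref{eq:bound}. For the same reason, every minimal Waring decomposition $\Y$ is disjoint from $Z(B)$.

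Suppose that some summand is not symmetric. After reordering the factors, $W=W_2$ is not contained in $S^2V$. In particular $\dim W>\dim D_2$. We derive a contradiction in each of four cases.

\smallskip
\emph{Case 1: $\delta\ge3$.} Here \eqref{eq:rigid} gives $\dim W=\kappa_2\le\dim D_2$.

\smallskip
\emph{Case 2: $\delta=2$.} Now $\dim W=\kappa_2+1$, so $\kappa_2=\dim D_2$. Hence $B\circ D_2=0$, that is, $B\circ f=0$.

A general $t\in B$ vanishes at no point of $\Y$. It therefore maps $\langle\ell^d:[\ell]\in\Y\rangle$ onto $\langle\ell^{d-2}:[\ell]\in\Y\rangle$. The kernel contains $f$, and it has dimension $\kappa_d$ by \eqref{eq:rigid}. So $(\fa_B\circ f)_d\ne0$, which forces $\fa_B=T$ and $Z(B)=\emptyset$.

It follows that $D_2$ contains no nonzero square. By Lemma \ref{lem:two}(i), $D_2\subseteq W\subseteq\Pi\otimes\Pi$, so $\dim V=2$. Then $B$ contains two coprime binary quadrics. The ideal they generate contains $T_3$, so $T_3\circ f=0$. This contradicts $d\ge3$.

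\smallskip
In the remaining cases $\delta=1$. By \eqref{eq:rigid} and conciseness,
\begin{equation}\label{eq:delta1}
\kappa_1=\dim V-1,\qquad \dim W=\dim V+\kappa_2 .
\end{equation}
Moreover $(\fa_B\circ f)_1=B\circ D_2$. Indeed, $\fa_B=(B)$ if $B\neq V^*$, and both sides equal $V$ if $B=V^*$. For nonzero $t\in B$, the space $K_1(t)\subseteq\ker t$ has dimension at least $\kappa_1$. Hence $\ker t\subseteq B\circ D_2$.

\smallskip
\emph{Case 3: $\delta=1$ and $B\circ D_2\ne V$.} Then $B=\langle y\rangle$ with $y\circ D_2=\ker y$. So $\kappa_2\le\dim D_2-(\dim V-1)$, and \eqref{eq:delta1} gives $\dim W\le\dim D_2+1$. By Lemma \ref{lem:two}(ii), $f$ is a $W$-state.

\smallskip
\emph{Case 4: $\delta=1$ and $B\circ D_2=V$.} Let $U\subseteq B$ be the dense open set of those $t$ for which $t(v_{i,a})\ne0$ whenever $[v_{i,a}]\notin Z(B)$. Write $u_i=v_{i,1}$ and $v_i=v_{i,2}$. For $t\in U$, let $t',t'':W\to V$ be the contractions of the first and of the second factor with $t$.

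The image of $t''$ is spanned by the $u_i$ with $[v_i]\notin Z(B)$. It is independent of $t\in U$, so it contains $B\circ D_2=V$. By \eqref{eq:delta1}, $\ker t''$ has dimension $\kappa_2$. It contains $K_2(t)$, so it equals $K_2(t)$. The same holds for $t'$. Thus $t'=\Phi_t\,t''$ for a unique $\Phi_t\in GL(V)$. This means that
\begin{equation}\label{eq:phi}
t(u_i)\,v_i=t(v_i)\,\Phi_t(u_i)\qquad\text{for all } i.
\end{equation}
Since $t'$ and $t''$ agree on $D_2$, the map $\Phi_t$ is the identity on $t\circ D_2$.

If $t(u_i)=0$ or $t(v_i)=0$, then $u_i\otimes v_i$ lies in $K_2(t)$ and is symmetric. This reasoning applies to every pair of positions. So a summand with one factor in $Z(B)$ would be a multiple of the $d$-th power of that factor, which we have excluded. Therefore $t(u_i)t(v_i)\ne0$, and by \eqref{eq:phi} the vector $\Phi_t(u_i)$ is a nonzero multiple of $v_i$. We will show that $\Phi_t=\mathrm{id}$ for general $t$, contradicting $W\not\subseteq S^2V$.

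First, the maps $\Phi_t$ commute. We have $(\Phi_t\otimes\mathrm{id})D_2\subseteq(\Phi_t\otimes\mathrm{id})W\subseteq S^2V$. View $g\in D_3$ as a symmetric trilinear form on $V^*$. The inclusion says that the transpose $\Phi_t^*$ may be moved from any argument of $g$ to any other. For $P=\Phi_t^*$ and $Q=\Phi_s^*$ we get
\[
g(PQa,b,c)=g(Qa,Pb,c)=g(a,Pb,Qc)=g(Pa,b,Qc)=g(QPa,b,c).
\]
As $f$ is concise and $d\ge3$, this gives $PQ=QP$.

Second, $\Phi_t$ is unipotent for general $t$. The commuting maps $\Phi_t^*$ split $V^*$ into finitely many common generalized eigenspaces. Each contains a common eigenvector $\xi$. Since $B\circ D_2=V$, the form $\xi$ is nonzero on $t\circ D_2$ for general $t$. The map $\Phi_t$ fixes that space pointwise, so the eigenvalue of $\Phi_t^*$ on $\xi$ is $1$. After shrinking $U$, all $\Phi_t$ are thus unipotent.

Finally, let $s,t\in U$. The map $\Phi_s^{-1}\Phi_t$ is unipotent. It is also diagonalizable, because the $u_i$ are eigenvectors and span $V$. Hence $\Phi_s=\Phi_t$. This common map is the identity on $\sum_{t\in U}t\circ D_2=V$.
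\end{proof}

\begin{remark}
Neither exception can be removed. For $d\ge2$, the form $x_0x_1^{d-1}$ has tensor rank $d$, by \cite{BB13} or Theorem \ref{thm:comp}. It is the average of the $d$ non-symmetric tensors $x_1\ootimes x_0\ootimes x_1$. Every quadric of rank $r\ge2$ is equivalent to $x_0x_1+x_2^2+\dots+x_{r-1}^2$, so it too has a non-symmetric minimal decomposition.
\end{remark}

\subsection{Monomials}

Let $f=x_0^{\alpha_0}\cdots x_n^{\alpha_n}$ have degree $d$, with $n\ge1$ and $1\le\alpha_0\le\dots\le\alpha_n$. Then $\Ann(f)=(y_0^{\alpha_0+1},\dots,y_n^{\alpha_n+1})$. We recall from \cite{CCG12} and \cite{RS11} that
\[
\R_d(f)=\prod_{i=1}^n(\alpha_i+1),\qquad \cR_d(f)=\prod_{i=0}^{n-1}(\alpha_i+1).
\]

\begin{theorem}\label{thm:mon}
Let $0\le k<d$, and let $\ue$ be a composition of $e=d-k$. Then:
\begin{enumerate}[\rm(i)]
\item $\R_\ue(\nabla^kf)=N(\alpha_1,\dots,\alpha_n;e)$. This equals $\R_d(f)$ if and only if $k\le\alpha_0$.
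\item $\cR_\ue(\nabla^kf)=N(\alpha_0,\dots,\alpha_{n-1};e)$. This equals $\cR_d(f)$ if and only if $k\le\alpha_n$.
\item If $f\ne x_0x_1^{d-1}$, every set in $(\PP V)^{\times e}$ of least cardinality that spans $\nabla^kf$ lies on the diagonal.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $B=\langle y_0\rangle$, so that $\fa_B=(y_0)$. The space $K_j(y_0)$ is spanned by the divisors of $x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ of degree $j$. Thus $\sum_j\kappa_j=\R_d(f)$, and Theorem \ref{thm:comp} gives the formula. All divisors are counted exactly when $e\ge d-\alpha_0$.

(ii) Take $\delta=\alpha_n+1$ and $B=\Ann(f)_\delta$. Then $Z(B)=\emptyset$, and $\kappa_j$ is the number of divisors of $f$ of degree $j$. Given $\beta_0,\dots,\beta_{n-1}$ with sum at most $e$, there is exactly one pair $(\beta_n,i)$ with $0\le\beta_n\le\alpha_n$, $i\ge0$ and $\beta_0+\dots+\beta_n=e-i\delta$. So Corollary \ref{cor:bound} gives
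\[
\cR_\ue(\nabla^kf)\ \ge\ \sum_{i\ge0}\kappa_{e-i\delta}\ =\ N(\alpha_0,\dots,\alpha_{n-1};e).
\]
For the opposite inequality, consider the ideal
\[
(y_0^{\alpha_0+1},\dots,y_{n-1}^{\alpha_{n-1}+1})+(y_0,\dots,y_{n-1})^{e+1}.
\]
It is saturated, since $y_n$ is a nonzerodivisor modulo it. It defines a scheme of degree $N(\alpha_0,\dots,\alpha_{n-1};e)$ supported at $[x_n]$. Its component of degree $e$ lies in $\Ann(f)$, so this scheme spans $\nabla^kf$. The count equals $\cR_d(f)$ exactly when $e\ge d-\alpha_n$.

(iii) We may assume that $e\ge2$. Note that $d\ge3$, since $f\neq x_0x_1$. Let $\X$ be such a set, with its factors in any order, and take $B=\langle y_0\rangle$. By (i), $|\X|=\kappa_0+\dots+\kappa_e$. So Proposition \ref{prop:growth} is sharp for all $j\le e$, and $\dim W_2=1+n+\kappa_2$. If $\alpha_0\ge2$, this is $\dim D_2$, so $W_2=D_2\subseteq S^2V$. If $\alpha_0=1$, it is $\dim D_2+1$, and $y_0\circ D_2=\ker y_0$. In that case $W_2\subseteq S^2V$ by Lemma \ref{lem:two}(ii).
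\end{proof}

\begin{example}
For $f=x_0x_1^2x_2^3$ and $k=0,1,\dots,5$, the ranks are $12,12,11,9,6,3$ and the cactus ranks are $6,6,6,6,5,3$.
\end{example}

The permanent tensor of order $n+1$ is $(n+1)!\,x_0\cdots x_n$. For $\lambda\in(\Bbbk^*)^n$, Glynn's formula \cite{Gly10}, with the variables rescaled, reads
\begin{equation}\label{eq:glynn}
(n+1)!\,x_0\cdots x_n=\frac1{2^n\lambda_1\cdots\lambda_n}\sum_{\epsilon\in\{\pm1\}^n}\epsilon_1\cdots\epsilon_n\Big(x_0+\sum_{i=1}^n\epsilon_i\lambda_ix_i\Big)^{\otimes(n+1)} .
\end{equation}
Its length is optimal by \cite{HJKKS26}. The uniqueness below was known among \emph{symmetric} decompositions \cite{BBT13}.

\begin{corollary}\label{cor:glynn}
For $n\ge2$, every expression of the permanent tensor of order $n+1$ as a sum of $2^n$ rank-one tensors is \eqref{eq:glynn} for some $\lambda$, up to the order of the summands.
\end{corollary}

\begin{proof}
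By Theorem \ref{thm:mon}(iii) and its proof, the summands come from a set $\Y\subseteq\PP V$ with $\Hilb_\Y(2)=\dim D_2+1$. The quadrics through $\Y$ therefore form a hyperplane in $\Ann(x_0\cdots x_n)_2=\langle y_0^2,\dots,y_n^2\rangle$. So $(p_0^2:\dots:p_n^2)$ is the same for all $p\in\Y$. None of its entries is zero, because $\Y$ spans $\PP V$. Exactly $2^n$ points have these squares, so $\Y$ is the set appearing in \eqref{eq:glynn} for some $\lambda$. The summands of a minimal decomposition are linearly independent, so the coefficients agree too.
\end{proof}

The additivity theorem of \cite{CCG12} for coprime monomials also extends.

\begin{corollary}
Let $g=f_1+\dots+f_s$ be a sum of pairwise coprime monomials of degree $d\ge2$. Then $\R_\ue(\nabla^kg)=\sum_i\R_\ue(\nabla^kf_i)$ for all $k$ and $\ue$. In particular, the tensor rank of $g$ equals its Waring rank.
\end{corollary}

\begin{proof}
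Choose a variable $z_i$ of least positive exponent in each $f_i$, and let $B$ be spanned by the duals of the $z_i$. Let $c_{i,j}$ count the divisors of $f_i$ of degree $j$ that do not involve $z_i$. These divisors lie in $K_j(t)$ for all $t\in B$, so $\kappa_j\ge\sum_ic_{i,j}$ for $j\ge2$. Also $\dim D_1(g)=\sum_i(c_{i,0}+c_{i,1})$. If a set $\X$ spans $\nabla^kg$, Proposition \ref{prop:growth} gives
\[
|\X|\ \ge\ \dim D_1(g)+\sum_{j=2}^{d-k}\kappa_j\ \ge\ \sum_i\sum_{j=0}^{d-k}c_{i,j}\ =\ \sum_i\R_\ue(\nabla^kf_i).
\]
The opposite inequality is clear.
\end{proof}

We close this subsection with border ranks. The \emph{simultaneous border rank} of $\nabla^kf$ is the least $r$ such that $\langle\nabla^kf\rangle$ is a limit of subspaces each contained in the span of $r$ powers of linear forms. For $f=x_0\cdots x_n$, both values in Theorem \ref{thm:mon} equal $\sum_{j\le e}\binom nj$.

\begin{proposition}\label{prop:border}
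Let $f=x_0\cdots x_n$ and $e=n+1-k$. If $e\ge3$ and $n\ge2e+1$, the simultaneous border rank of $\nabla^kf$ is at most
\[
r=\binom n{e-1}+\sum_{i\ge0}\binom n{e-2i}\ <\ \sum_{j=0}^e\binom nj .
\]
For instance, $\nabla^5(x_0\cdots x_7)$ has rank and cactus rank $64$, and border rank at most $63$.
\end{proposition}

We use Gottlieb's theorem \cite{Got66}: for $a\le b\le n$, the inclusion matrix of the $a$-subsets in the $b$-subsets of an $n$-set has maximal rank in characteristic zero.

\begin{proof}
The functions $\chi_I(p)=\prod_{i\in I}p_i$ form a basis of the functions on $\{\pm1\}^n$. Let $P$ be the span of the $\chi_I$ with $|I|\le e$ and $|I|\equiv e \pmod 2$, and let $\theta=\sum_{|I|=3}\chi_I$. For $|J|=e-1$, the product $\theta\chi_J$ is congruent modulo $P$ to the sum of the $\chi_I$ with $I\supseteq J$ and $|I|=e+2$. Since $n\ge2e+1$, these products are independent modulo $P$ by Gottlieb's theorem. Together with the $\chi_I\in P$, they form a basis of a space $E$ of dimension $r$.

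Choose $r$ points $p\in\{\pm1\}^n$ whose evaluations $\mathrm{ev}_p$ form a basis of $E^*$. For $c=\sum_pc_p\,\mathrm{ev}_p$ and a parameter $s$,
\[
\sum_pc_p\Big(s\,\theta(p)x_0+\sum_{i=1}^np_ix_i\Big)^e
=\sum_{|\beta|=e}\frac{e!}{\beta!}\,c(p^\beta)\,x^\beta
+s\,x_0\sum_{|\beta|=e-1}\frac{e!}{\beta!}\,c(\theta p^\beta)\,x^\beta+O(s^2),
\]
where $x^\beta$ runs over monomials in $x_1,\dots,x_n$. In the first sum, $p^\beta=\chi_I\in P$, with $|I|=e$ only if $x^\beta$ is square-free. In the second, $\theta p^\beta\in P$ unless $x^\beta$ is square-free.

Now take $c$ in the basis dual to our basis of $E$. If $c$ is dual to $\chi_I$ with $|I|=e$, the right-hand side is $e!\prod_{i\in I}x_i+O(s)$. If $c$ is dual to $\theta\chi_J$, it is $s\,e!\,x_0\prod_{i\in J}x_i+O(s^2)$. Dividing the latter by $s$ and letting $s\to0$, we obtain every square-free monomial of degree $e$. These monomials form a basis of $\langle\nabla^kf\rangle$.
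\end{proof}

\subsection{Elementary symmetric polynomials}

Let $\sigma_{n+1,d}$ be the sum of the square-free monomials of degree $d$ in $x_0,\dots,x_n$, where $2\le d\le n+1$. Set $m=\lfloor d/2\rfloor$ and
\[
b_j=\binom nj\ \text{ for }0\le j\le m,\qquad b_j=\binom n{d-1-j}\ \text{ for }m<j<d,\qquad b_d=0 .
\]
By \cite{Lee16} for odd $d$ and \cite{HJKKS26} for even $d$, the Waring rank of $\sigma_{n+1,d}$ is $b_0+\dots+b_d$.

We need only the upper bound, which follows in both cases from Lee's identity \cite[Theorem 2.1]{Lee16}. For $M\ge2m+1$, it expresses $\sigma_{M,2m+1}(z_1,\dots,z_M)$ as a combination of the powers $(\pm z_1\pm\dots\pm z_M)^{2m+1}$ with at most $m$ minus signs. For odd $d$, take $M=n+1$; there are $\sum_{j\le m}\binom{n+1}j=\sum_jb_j$ terms. For even $d$, take $M=n+2$, apply $\partial_{z_1}+\partial_{z_2}$ and set $z_1=z_2$. The result is $2\sigma_{n+1,2m}$. Only the terms in which $z_1$ and $z_2$ have equal signs survive, and there are $\sum_{j\le m}\binom nj+\sum_{j\le m-2}\binom nj=\sum_jb_j$ of them.

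\begin{theorem}\label{thm:elem}
Let $f=\sigma_{n+1,d}$ and $0\le k<d$. For every composition $\ue$ of $e=d-k$,
\[
\R_\ue(\nabla^kf)=\cR_\ue(\nabla^kf)=b_0+\dots+b_{e}.
\]
If $d\ge3$, every set in $(\PP V)^{\times e}$ of least cardinality that spans $\nabla^kf$ lies on the diagonal.
\end{theorem}

\begin{proof}
The coefficients of the derivatives of $\sigma_{M,d}$ of degree $j$ form the disjointness matrix between the $(d-j)$-subsets and the $j$-subsets of an $M$-set. Taking complements on one side turns it into an inclusion matrix. For $d\le M$, Gottlieb's theorem gives
\begin{equation}\label{eq:gottlieb}
\dim D_j(\sigma_{M,d})=\binom M{\min\{j,d-j\}} .
\end{equation}

Let $\X\subseteq(\PP V)^{\times e}$ be a $0$-dimensional scheme that spans $\nabla^kf$. We claim that
\begin{equation}\label{eq:elem}
h_\X(j)-h_\X(j-1)\ \ge\ b_j\qquad(0\le j\le e).
\end{equation}
For $j\le m$, we have $D_j(f)=D_j(x_0\cdots x_n)$ by \eqref{eq:gottlieb}. We apply Proposition \ref{prop:clifford} to the monomial $x_0\cdots x_n$ and get the bound $\dim D_j(x_1\cdots x_n)=b_j$. For $j>m$, we apply it to $f$. Here $y_0\circ D_{j+1}(f)=D_j(\sigma_{n,d-1})$, which has dimension $b_j$. This proves \eqref{eq:elem}, and hence $\cR_\ue(\nabla^kf)\ge b_0+\dots+b_e$.

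Let $\Y$ be a Waring decomposition of $f$ with at most $b_0+\dots+b_d$ points. For $\Y$, the inequality \eqref{eq:elem} holds for all $j\le d$, so it is an equality for all $j\le d$. Thus $\Hilb_\Y(e)=b_0+\dots+b_e$. Choosing a basis among the powers $\ell^e$ with $[\ell]\in\Y$ gives $\R_{(e)}(\nabla^kf)\le b_0+\dots+b_e$. The formula now follows from \eqref{eq:chain}.

Finally, let $d\ge3$ and $e\ge2$. Let $\X$ be a set of least cardinality that spans $\nabla^kf$, with its factors in any order. Then \eqref{eq:elem} is sharp for all $j\le e$, so $\dim W_2=b_0+b_1+b_2$. This is $n+2$ if $d=3$, and $\binom{n+1}2+1$ if $d\ge4$. By \eqref{eq:gottlieb}, it equals $\dim D_2+1$ in both cases. Again by \eqref{eq:gottlieb}, $f$ is concise and $y_0\circ D_2=D_1(\sigma_{n,d-1})=\ker y_0$. Since $\dim V\ge3$, the form $f$ is not a $W$-state. Lemma \ref{lem:two}(ii) gives $W_2\subseteq S^2V$.
\end{proof}

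\end{document}
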